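\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\title[Weak solutions for SQG in bounded domains]{A short construction of global weak solutions for SQG in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Constantin and Nguyen on global weak $L^2$ solutions of inviscid SQG in bounded domains. A finite dimensional extremal problem takes the place of the commutator estimates.
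\end{abstract}

\maketitle

\section{Introduction}

The surface quasigeostrophic equation (SQG) describes the transport of temperature on the boundary of a rotating stratified fluid \cite{held,cmt}. Resnick \cite{Res} found that its nonlinearity is weakly continuous in $L^2$, and deduced that global weak solutions exist in the absence of boundaries. Constantin and H.~Q.~Nguyen \cite{CN} obtained the same conclusion in smooth bounded domains. Their proof rests on two commutator estimates for the square root $\Lambda$ of the Dirichlet Laplacian. The commutator with multiplication is bounded by harmonic extension \cite{CI1}, and the commutator with differentiation by gradient and cancellation estimates for the heat kernel \cite{CI2}. Such commutators also underlie the treatment of generalized SQG \cite{Ng} and of the inviscid limit \cite{CIN}. The recent construction for Lorentz data \cite{CIQ} uses a symmetrized kernel, controlled again by derivatives of the heat kernel. Weak continuity also follows once the tested nonlinearity is bounded by the Hamiltonian. Bounds of this kind are found in \cite{Mar,IM} when there is no boundary. In smooth planar domains one was proved by Abdo and Lin \cite[Section 3]{AL}, in several steps involving series and integrals; theirs is the work closest to this note.

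We take this last route, and we claim no novelty for the bound itself. Our point is that it can be proved in a few lines, with no kernel, extension or integral representation of $\Lambda$. We maximize the ratio of the two sides over a Galerkin space, and test the Euler--Lagrange equation of the maximizer $f$ with $\Lambda f$. The nonlocal operator then disappears, and an integration by parts finishes the proof. The approximation scheme is that of \cite{Res,CN}. We pass to the limit at each fixed time, so that the Arzel\`a--Ascoli theorem for scalar functions replaces the Aubin--Lions lemma and the H\"older estimates for Riesz transforms used in \cite{CN}.

Throughout, $\Omega$ is a bounded open subset of $\Rr^d$, $d\ge 2$, whose boundary is smooth. We study
\begin{equation}\label{SQG}
\pa_t\theta+u\cdot\na\theta=0,\qquad u=R_D^\perp\theta:=\na^\perp\Lambda^{-1}\theta
\end{equation}
in $\Omega\times[0,\infty)$. Here $\na^\perp=J\na$, where $J$ is the rotation by $\pi/2$ if $d=2$. In general $J$ may be any constant antisymmetric matrix, normalized (by rescaling time) to have operator norm at most one. The Hamiltonian is
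\[
H(\theta)=\frac12\int_\Omega\theta\,\Lambda^{-1}\theta\,dx.
\]
The following statement contains Theorem 1.1 of \cite{CN}.

\begin{theo}\label{main}
For each $\theta_0\in L^2(\Omega)$ there is a function $\theta\in L^\infty([0,\infty);L^2(\Omega))$, weakly continuous in time with values in $L^2(\Omega)$, such that $\theta(0)=\theta_0$ and
\begin{equation}\label{weak}
\int_0^T\!\!\int_\Omega\big(\theta\,\pa_t\phi+\theta\,u\cdot\na\phi\big)\,dxdt=0,\qquad u=R_D^\perp\theta,
\end{equation}
whenever $T>0$ and $\phi\in C_0^\infty((0,T)\times\Omega)$. At every time $t\ge0$,
\begin{equation}\label{laws}
H(\theta(t))=H(\theta_0),\qquad \|\theta(t)\|_{L^2(\Omega)}\le\|\theta_0\|_{L^2(\Omega)}.
\end{equation}
For $0<\eps\le1$ we have
\begin{equation}\label{cont}
\psi=\Lambda^{-1}\theta\in C([0,\infty);H_0^{1-\eps}(\Omega)),\qquad \theta\in C([0,\infty);H^{-\eps}(\Omega)),
\end{equation}
and in particular $\theta(t)\to\theta_0$ in $H^{-\eps}(\Omega)$ as $t\to0$.
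\end{theo}

\begin{rema}\label{rough}
The argument makes so little use of the boundary that it extends to every bounded open set. The changes are given in the Appendix, which is not needed for Theorem \ref{main}.
\end{rema}

\section{Preliminaries}

All functions are real valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_\infty$ for the supremum norm, with matrices measured in operator norm. This section uses only textbook facts (see \cite[Chapters 5 and 6]{Ev}).

The Dirichlet eigenfunctions $w_j\in C^\infty(\overline\Omega)\cap H_0^1(\Omega)$, with $-\Delta w_j=\lambda_jw_j$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$, are chosen to form an orthonormal basis of $L^2(\Omega)$. Powers of $\Lambda$ are defined by $\Lambda^sw_j=\lambda_j^{s/2}w_j$. The span $L^2_m$ of $w_1,\dots,w_m$ is invariant under $\Lambda$, and $\PP_m$ is the orthogonal projection onto it. The domain of $\Lambda$ is $H_0^1(\Omega)$, and
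\begin{equation}\label{iso}
\|\Lambda f\|=\|\na f\|,\qquad f\in H_0^1(\Omega).
\end{equation}
Hence $\|R_D^\perp\theta\|\le\|\theta\|$, and the tested nonlinearity satisfies
\begin{equation}\label{N}
N(\theta,\phi):=\int_\Omega\theta\,R_D^\perp\theta\cdot\na\phi\,dx,\qquad |N(\theta,\phi)|\le\|\na\phi\|_\infty\|\theta\|^2.
\end{equation}
Since $\lambda_j\to\infty$, the operator $\Lambda^{-1}$ is compact in $L^2(\Omega)$. Therefore
\begin{equation}\label{Hweak}
\theta_m\wto\theta\ \text{ in }L^2(\Omega)\quad\Longrightarrow\quad H(\theta_m)\to H(\theta).
\end{equation}

Finally, let $\phi\in C_0^\infty(\Omega)$ and $h=\phi-\PP_m\phi$. All the functions $\Delta^kh$, $k\ge0$, vanish on $\pa\Omega$. Sobolev embedding and $d$ applications of the elliptic estimate $\|g\|_{H^{k+2}}\le C\|\Delta g\|_{H^k}$, valid when $g|_{\pa\Omega}=0$, give $\|\na h\|_\infty\le C\|h\|_{H^{2d}}\le C\|\Delta^dh\|$. As $\Delta^d\PP_m\phi=\PP_m\Delta^d\phi$, it follows from \eqref{N} that
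\begin{equation}\label{proj}
|N(\theta,\phi-\PP_m\phi)|\le C\|\theta\|^2\,\|(\II-\PP_m)\Delta^d\phi\|,\qquad\theta\in L^2_m,
\end{equation}
with $C$ depending only on $\Omega$.

\section{Proof of Theorem \ref{main}}

We begin by bounding the nonlinearity by the Hamiltonian.

\begin{lemm}\label{key}
If $\theta\in L^2(\Omega)$ and $\phi\in C_0^\infty(\Omega)$, then
\begin{equation}\label{bound}
|N(\theta,\phi)|\le\|\na^2\phi\|_\infty\,H(\theta).
\end{equation}
\end{lemm}

\begin{proof}
Both sides are continuous in $\theta$ for the $L^2$ norm, so we may assume $\theta\in L^2_m$. The field $b=-\na^\perp\phi$ is divergence-free and compactly supported. With $\psi=\Lambda^{-1}\theta$ we have $N(\theta,\phi)=(\Lambda\psi,b\cdot\na\psi)$ and $2H(\theta)=(\Lambda\psi,\psi)$. Consider the quotient
\[
q(f)=\frac{(\Lambda f,b\cdot\na f)}{(\Lambda f,f)},\qquad f\in L^2_m\setminus\{0\}.
\]
It is smooth and homogeneous of degree zero, and $L^2_m$ is finite dimensional, so $|q|$ attains its maximum at some $f$. Put $\kappa=q(f)$. We must show that $2|\kappa|\le\|\na^2\phi\|_\infty$.

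Since $f$ is a maximum or a minimum point of $q$,
\[
(\Lambda g,b\cdot\na f)+(\Lambda f,b\cdot\na g)=2\kappa\,(\Lambda f,g)\qquad\text{for all }g\in L^2_m.
\]
Choose $g=\Lambda f\in L^2_m$. Then $\Lambda g=-\Delta f$, and the second term is $\frac12\int_\Omega b\cdot\na(g^2)\,dx=0$. Using \eqref{iso} and integrating by parts, we find
\[
2\kappa\|\na f\|^2=(-\Delta f,b\cdot\na f)=\sum_{i,k}\int_\Omega\pa_ib_k\,\pa_if\,\pa_kf\,dx+\frac12\int_\Omega b\cdot\na|\na f|^2\,dx.
\]
The last integral vanishes as well. Thus $2|\kappa|\le\|\na b\|_\infty\le\|\na^2\phi\|_\infty$.
\end{proof}

\begin{rema}
The last integration by parts is the interior form of Rellich's identity \cite{Rel}. The use of an extremal vector is borrowed from matrix analysis. There one shows that a symmetric matrix $B$ is nonnegative if $AB+BA\ge0$ for some $A>0$ by evaluating on the eigenvectors of $B$; see \cite[Section 1.2]{Bha}.
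\end{rema}

Weak continuity is now immediate.

\begin{lemm}\label{wc}
If $\theta_m\wto\theta$ in $L^2(\Omega)$ and $\phi\in C_0^\infty(\Omega)$, then $N(\theta_m,\phi)\to N(\theta,\phi)$.
\end{lemm}

\begin{proof}
With $\eta_m=\theta_m-\theta\wto0$,
\[
N(\theta_m,\phi)-N(\theta,\phi)=\int_\Omega\big(\eta_mR_D^\perp\theta+\theta R_D^\perp\eta_m\big)\cdot\na\phi\,dx+N(\eta_m,\phi).
\]
The integral is a fixed bounded linear functional of $\eta_m$, so it tends to zero. The last term tends to zero by \eqref{bound} and \eqref{Hweak}.
\end{proof}

\noindent{\bf Step 1.} (Approximate solutions) Define $\theta_m(t)\in L^2_m$ by
\begin{equation}\label{gal}
(\pa_t\theta_m,v)=N(\theta_m,v)\quad\text{for all }v\in L^2_m,\qquad\theta_m(0)=\PP_m\theta_0.
\end{equation}
This is an ODE in $L^2_m$ with quadratic right-hand side. Let $\psi_m=\Lambda^{-1}\theta_m\in L^2_m$. Then $N(\theta_m,\psi_m)=0$ because $\na^\perp\psi_m\cdot\na\psi_m=0$, and $N(\theta_m,\theta_m)=\frac12\int_\Omega\operatorname{div}(\theta_m^2\na^\perp\psi_m)\,dx=0$ because $\theta_m$ vanishes on $\pa\Omega$. The choices $v=\psi_m$ and $v=\theta_m$ therefore give
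\begin{equation}\label{lawsm}
H(\theta_m(t))=H(\PP_m\theta_0),\qquad\|\theta_m(t)\|=\|\PP_m\theta_0\|\le\|\theta_0\|.
\end{equation}
In particular $\theta_m$ is defined for all $t\ge0$.

\medskip
\noindent{\bf Step 2.} (Convergence at every time) Fix $j$. By \eqref{gal}, \eqref{lawsm} and \eqref{N}, the functions $t\mapsto(\theta_m(t),w_j)$, $m\ge j$, are bounded by $\|\theta_0\|$ and have Lipschitz constant at most $\|\na w_j\|_\infty\|\theta_0\|^2$. The Arzel\`a--Ascoli theorem and a diagonal argument provide a subsequence, not relabeled, along which they converge for every $j$ and every $t\ge0$ to continuous functions $a_j(t)$. By Fatou's lemma $\sum_ja_j(t)^2\le\|\theta_0\|^2$. Thus
\[
\theta(t):=\sum_{j=1}^\infty a_j(t)w_j
\]
belongs to $L^\infty([0,\infty);L^2(\Omega))$, with $\|\theta(t)\|\le\|\theta_0\|$ for all $t$ and $\theta(0)=\theta_0$. A bounded sequence in $L^2(\Omega)$ converges weakly as soon as its coefficients converge. Hence $\theta$ is weakly continuous in time, and
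\begin{equation}\label{conv}
\theta_m(t)\wto\theta(t)\quad\text{in }L^2(\Omega)\text{ for every }t\ge0.
\end{equation}
By \eqref{Hweak} and \eqref{lawsm}, $H(\theta(t))=H(\theta_0)$, and \eqref{laws} is proved. By \eqref{iso}, $\psi=\Lambda^{-1}\theta$ is weakly continuous with values in $H_0^1(\Omega)$. The embeddings $H_0^1(\Omega)\subset H_0^{1-\eps}(\Omega)$ and $L^2(\Omega)\subset H^{-\eps}(\Omega)$ are compact, so \eqref{cont} follows.

\medskip
\noindent{\bf Step 3.} (The equation) Let $\phi\in C_0^\infty((0,T)\times\Omega)$. Since $\pa_t\theta_m\in L^2_m$, \eqref{gal} gives $(\pa_t\theta_m,\phi)=N(\theta_m,\PP_m\phi)$. Integrating by parts in time,
\[
\int_0^T\big[(\theta_m,\pa_t\phi)+N(\theta_m,\phi)-N(\theta_m,\phi-\PP_m\phi)\big]\,dt=0.
\]
For each $t$, the three terms converge to $(\theta,\pa_t\phi)$, $N(\theta,\phi)$ and $0$, by \eqref{conv}, Lemma \ref{wc} and \eqref{proj} respectively. They are bounded uniformly in $m$ and $t$ by \eqref{lawsm}, \eqref{N} and \eqref{proj}. Dominated convergence yields \eqref{weak}, and Theorem \ref{main} is proved. \qed

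\section*{Appendix: Arbitrary bounded open sets}

We justify Remark \ref{rough}. Let $\Omega\subset\Rr^d$ be bounded and open. We take $H_0^s(\Omega)$ to be the closure of $C_0^\infty(\Omega)$ in $H^s(\Rr^d)$ and $H^{-s}(\Omega)$ to be its dual, so that the embeddings in Step 2 remain compact. The Laplacian is defined by the Dirichlet form on $H_0^1(\Omega)$. It still has an orthonormal basis of eigenfunctions $w_j\in H_0^1(\Omega)\cap C^\infty(\Omega)$, and \eqref{iso}--\eqref{Hweak} hold. Lemmas \ref{key} and \ref{wc} keep their proofs, because $b$ has compact support. It remains to recover Step 1, the estimate \eqref{proj}, and the Lipschitz bound in Step 2.

The Dirichlet heat kernel of any open set is nonnegative and bounded by that of $\Rr^d$, so $\|e^{t\Delta}f\|_\infty\le Ct^{-d/4}\|f\|$ (see \cite[Section 2.1]{Dav}). Inserting this in the formula $(1-\Delta)^{-k}=\Gamma(k)^{-1}\int_0^\infty t^{k-1}e^{-t}e^{t\Delta}\,dt$, with $k=d-\frac12>\frac d4$, we obtain
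\[
\|f\|_\infty\le C\|(1-\Delta)^kf\|\le C\|\Lambda^{2d-1}f\|
\]
for $f$ in the domain of $\Lambda^{2d-1}$. In particular the $w_j$ are bounded, and the integral defining $N(\theta,h)$ converges for $\theta\in L^2_m$ and $h\in H_0^1(\Omega)$. If $h$ is also bounded, then $\theta h\in H^1(\Omega)$. Approximating $\psi=\Lambda^{-1}\theta$ in $H_0^1(\Omega)$ by test functions shows that $\int_\Omega\na^\perp\psi\cdot\na(\theta h)\,dx=0$, that is,
\[
N(\theta,h)=-\int_\Omega h\,\na^\perp\psi\cdot\na\theta\,dx.
\]
For $h=\theta$ this says that $N(\theta,\theta)=0$, so Step 1 is valid. For $h=\phi-\PP_m\phi$ with $\phi\in C_0^\infty(\Omega)$, we use that $\theta$ contains only modes $j\le m$ and $h$ only modes $j>m$:
\[
|N(\theta,h)|\le\|h\|_\infty\|\theta\|\,\|\Lambda\theta\|\le C\lambda_m^{1/2}\|\Lambda^{2d-1}h\|\,\|\theta\|^2\le C\|\Lambda^{2d}h\|\,\|\theta\|^2.
\]
This is \eqref{proj}. Finally, in Step 2 we expand $\theta_m$ and $\theta$ in an orthonormal basis $\{e_j\}\subset C_0^\infty(\Omega)$ of $L^2(\Omega)$ instead of $\{w_j\}$. By \eqref{N} and \eqref{proj},
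\[
|(\pa_t\theta_m,e_j)|=|N(\theta_m,\PP_me_j)|\le\big(\|\na e_j\|_\infty+C\|\Delta^de_j\|\big)\|\theta_0\|^2,
\]
which is the required Lipschitz bound. The rest of Steps 2 and 3 is unchanged. \qed

\end{document}
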